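# Concentration Inequalities for Rank Processes in Growing Dimension with Application to Maximum Rank Correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han's maximum rank correlation estimator and the empirical AUC maximizer fit a linear score with $p$ coefficients by maximizing a discontinuous rank statistic of $n$ observations. They are asymptotically normal for fixed $p$, but the existing theory for growing dimension requires $p$ to be of smaller order than $n^{1/6}$. We show that the correct condition is $p=o(\sqrt n)$. We first prove a concentration inequality for the remainder of the Hájek projection of the rank process. It gives a linear representation of the estimator with Euclidean error $p/n+(p/n^2)^{1/3}$, up to logarithms. We then show that, for $p$ up to almost $n^{4/7}$, every linear contrast is asymptotically normal around an explicit bias of order at most $p/n$. The bias has exactly this order in a logistic model, so the condition $p=o(\sqrt n)$ cannot be weakened. A jackknife removes it.

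## 1 Introduction

In many regression and scoring problems only the ordering induced by a linear score matters. It is then natural to choose the score whose ranks agree best with the responses. This principle gives the *maximum rank correlation* estimator of Han [13], the estimator of Cavanagh and Sherman [4], the partial rank estimator for censored data [15] and, for binary labels, empirical AUC maximization [6]. These methods need neither a link function nor a bandwidth, and they are a benchmark for other tuning-free procedures in single index models [1, 11]. Their criterion is a step function of the parameter. Sherman [20] nevertheless proved asymptotic normality for a fixed number $p$ of coefficients, and Subbotin [22] bounded the error of that approximation.

How large may $p$ be? For smooth likelihoods the classical answer is $p^2/n\to0$, see [17], and [14] for general $M$-estimators. For rank estimators the question was taken up by Fan, Han, Li and Zhou [9]. They obtained the rate $\sqrt{p/n}$ and a linear representation with remainder $p^{3/4}n^{-5/8}$, up to a logarithm. This justifies the normal approximation when $p$ is of smaller order than $n^{1/6}$, and they suggested that these estimators need a much stronger condition than $p^2/n\to0$. We know of no later improvement of this range.

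We prove that $p^2/n\to0$ is sufficient and cannot be weakened. Our starting point is the method used by Clémençon, Limnios and Vayatis [5] to obtain generalization bounds in bipartite ranking. It replaces a rank process by its Hájek projection [12] and controls the degenerate remainder uniformly, by symmetrization. We add two ingredients. First, a small change of the parameter only exchanges observations with nearby scores, so the increments of the remainder are quadratic forms in band matrices. Their operator norms are small, and this brings the dimension to within a logarithmic factor of $\sqrt n$. Second, we show that the maximizer satisfies an approximate first-order condition in each fixed direction, although the criterion has no useful derivative. This removes the logarithms, passes the threshold and identifies the bias.

Section 2 sets up the problem. Section 3 contains the concentration inequality and the linear representation. Limit laws are stated in Section 4, and Section 5 computes the bias in an explicit model. The proofs are in the Appendix.

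## 2 Motivation and Preliminaries

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_q$ for the $L^q$ norm of a random variable, and $P_n$, $P$ for empirical and population averages. The constant $C$ may change from line to line and depends only on the constants $K$ and $\delta$ introduced below. We write $x\preceq y$ if $x\le(\log n)^Cy$. For a random variable, $X\prec y$ means that for each $D>0$ there is $C$, depending also on $D$, such that $\mathbb P\{|X|>(\log n)^Cy\}\le n^{-D}$ for $n\ge C$. A bound that holds *uniformly* holds on a single such event. Suprema and maximizers are taken to be measurable.

### 2.1 Rank Criteria for Linear Scores

Let $Z_i=(X_i,W_i,Y_i)$, $i\le n$, be i.i.d. copies of $Z=(X,W,Y)$. Here $X\in\mathbb R$ and $W\in\mathbb R^p$ are covariates, and the response $Y$ takes values in any measurable space. The law of $Z$ may depend on $n$. As usual, the scale of the score $x+\theta\cdot w$ is fixed by giving $x$ the coefficient one. For an antisymmetric function $g$ with $|g|\le1$, put
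$$
k_\theta(z,\tilde z)=g(y,\tilde y)\,\operatorname{sgn}\big(x-\tilde x+\theta\cdot(w-\tilde w)\big),\qquad
M_n(\theta)=\frac1{n(n-1)}\sum_{i\ne j}k_\theta(Z_i,Z_j).
$$
The kernel $k_\theta$ is symmetric. Let $\hat\theta$ be any maximizer of $M_n$ over $\mathbb R^p$. The usual choices of $g$ are the following.

- $g(y,\tilde y)=\operatorname{sgn}(y-\tilde y)$ gives Han's estimator.
- $g(y,\tilde y)=y-\tilde y$ with $y\in\{0,1\}$ gives the empirical AUC maximizer.
- $g(y,\tilde y)=\mu(y)-\mu(\tilde y)$, with $\mu$ increasing and $[0,1]$-valued, gives the estimator of [4].
- For censored durations, $g$ is the sign of their difference when their order is observed, and zero otherwise. This gives the estimator of [15].

### 2.2 The Hájek Projection

Set $\tau_\theta(z)=\mathbb E\,k_\theta(z,Z)$ and $M(\theta)=P\tau_\theta$. The criterion splits as
$$
M_n=L_n+U_n,\qquad L_n(\theta)=M(\theta)+2(P_n-P)\tau_\theta .\tag{2.1}
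$$
The projection $L_n$ is a smooth function of $\theta$. The remainder $U_n$ is a degenerate $U$-process and carries all the jumps. The problem is to bound how far $U_n$ can move the maximizer.

## 3 Concentration Inequalities for Rank Processes in Growing Dimension

The following assumptions involve one constant $K\ge2$, which does not depend on $n$ or $p$.

**Assumption 1.** For every unit vector $v$, $\mathbb E\exp((v\cdot W)^2/K^2)\le2$.

**Assumption 2.** Given $(W,Y)$, the variable $X$ has a density $f(\cdot\mid W,Y)$ of class $C^3$, and $f,f',f'',f'''$ are bounded by $K$. The variable $\ell=(f'/f)(X\mid W,Y)$ satisfies $\mathbb E\exp(|\ell|/K)\le2$.

**Assumption 3.** There is $\theta_0$ such that $M(\theta_0)-M(\theta)\ge K^{-1}\min(1,\|\theta-\theta_0\|^2)$ for all $\theta\in\mathbb R^p$.

**Remark 1 (On the assumptions).** No regression model is imposed, and $W$ may have discrete and dependent coordinates. The conditions of [9] are stated for more general criteria and are not identical to ours.

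Assumption 3 is easily checked in single index models. Let $T=X+\theta_0\cdot W$, and suppose that the conditional mean of $g(Y_1,Y_2)$ given the covariates is a function $m(T_1,T_2)$ with the sign of $T_1-T_2$. Then
$$
M(\theta_0)-M(\theta)\ge2\,\mathbb E\big[m(T_1,T_2)\,\mathbb I\{0<T_1-T_2<(\theta-\theta_0)\cdot(W_2-W_1)\}\big].
$$
It therefore suffices that, for some $c>0$ and all $t_1>t_2$ in a fixed interval, the density of $T$ be at least $c$, $m(t_1,t_2)\ge c(t_1-t_2)$, and $\mathbb P\{v\cdot(W_2-W_1)\ge c\mid T_1=t_1,T_2=t_2\}\ge c$ for all unit $v$.

The next result controls the remainder in (2.1). Put
$$
s_n=\frac pn+\Big(\frac p{n^2}\Big)^{1/3}.
$$

**Proposition 1.** *Under Assumptions 1–3, let $p\le n^{1-\delta}$ for some $\delta>0$. Uniformly over $\theta,\theta'$ in the unit ball centered at $\theta_0$,*
$$
U_n(\theta)-U_n(\theta')\prec s_n\big(\|\theta-\theta'\|+s_n\big).
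$$

**Remark 2 (On the complexity term).** For increments over a distance $r\ge p/n$, the proof gives $(\sqrt{pr}+pr)/n$. A maximal inequality that uses only the VC dimension and the variance of the kernels gives $p\sqrt r/n$, which would restrict $p$ to $n^{1/4}$. The role of the operator norm in the tails of a single $U$-statistic is known from Giné, Latała and Zinn [10].

Let $H=-\nabla^2M(\theta_0)$. By Assumption 3, $\nabla M(\theta_0)=0$ and the eigenvalues of $H$ are at least $2/K$. Define
$$
\gamma(z)=2H^{-1}\nabla\tau_{\theta_0}(z),\qquad \Delta_n=P_n\gamma,\qquad \sigma_a^2=\operatorname{Var}(a\cdot\gamma(Z)).
$$
The variable $\gamma(Z)$ is centered.

**Theorem 2.** *Under the assumptions of Proposition 1,*
$$
\|\hat\theta-\theta_0-\Delta_n\|\prec\frac pn+\Big(\frac p{n^2}\Big)^{1/3}.
$$

The proofs are in Appendices B.1 and B.2. Both terms of this bound equal $n^{-1/2}$ when $p=\sqrt n$. Theorem 2 thus gives the normal approximation when $p(\log n)^C=o(\sqrt n)$, but says nothing at the threshold itself.

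## 4 Limit Laws for Maximizers of Rank Criteria

### 4.1 The Critical Dimension

Define the deterministic vector
$$
B=H^{-1}\,\mathbb E\Big[2\,\nabla^2\tau_{\theta_0}(Z)\,\gamma(Z)+\tfrac12\,\nabla^3M(\theta_0)\big[\,\cdot\,,\gamma(Z),\gamma(Z)\big]\Big].
$$
It depends only on $g$ and the law of $Z$. Our main result shows that the jumps of the criterion have a negligible effect on any fixed contrast, even when $p$ exceeds $\sqrt n$.

**Theorem 3.** *Under Assumptions 1–3, let $p\le n^{4/7}$ and $\bar p=\max(p,\sqrt n)$. Then $\|B\|\le Cp$, and for every deterministic unit vector $a$,*
$$
\mathbb E\min\Big(1,\ \sqrt n\,\big|a\cdot(\hat\theta-\theta_0-\Delta_n-B/n)\big|\Big)\preceq\Big(\frac{\bar p^{\,7}}{n^4}\Big)^{1/8}.
$$

For $p\le\sqrt n$ the right-hand side is $n^{-1/16}$. The third moment of $a\cdot\gamma(Z)$ is bounded by (A.3) below, so the Berry–Esseen theorem applies to $a\cdot\Delta_n$. This gives the following consequence.

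**Corollary 4.** *Under Assumptions 1–3, let $p\le n^{4/7-\delta}$, and let $a=a_n$ be unit vectors with $\sigma_a$ bounded away from zero. Then*
$$
\sqrt n\;a\cdot(\hat\theta-\theta_0-B/n)/\sigma_a\ \Rightarrow\ \mathcal N(0,1).
$$
*In particular, $\sqrt n\,a\cdot(\hat\theta-\theta_0)/\sigma_a\Rightarrow\mathcal N(0,1)$ whenever $p=o(\sqrt n)$.*

Theorem 3 is proved in Appendix B.3. We condition on a noisy copy of the $X_i$. Shifting each $X_i$ by a linear function of $W_i$ merely translates the criterion, so it leaves the maximum unchanged. Integration by parts turns this invariance into a first-order condition for the conditional mean of the maximizer. Conditional concentration of the maximum then transfers it to the maximizer itself.

Several of these devices are borrowed. Conditioning on a Gaussian perturbation is familiar from stochastic localization [8], and exchangeable pairs come from Stein's method [21]. Locating a maximizer by adding a small linear field is standard in statistical mechanics.

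### 4.2 Beyond the Critical Dimension

Since $B$ does not depend on the sample size, Quenouille's half-sample jackknife [18] cancels it. See [3] for a related use of the jackknife with many covariates. For even $n$, let $\hat\theta^{(1)},\hat\theta^{(2)}$ be the estimators computed on the two halves of the sample, and put $\check\theta=2\hat\theta-(\hat\theta^{(1)}+\hat\theta^{(2)})/2$.

**Corollary 5.** *Under the assumptions of Corollary 4, $\sqrt n\,a\cdot(\check\theta-\theta_0)/\sigma_a\Rightarrow\mathcal N(0,1)$.*

*Proof.* Apply Theorem 3 to the three estimators. The linear terms combine to $\Delta_n$, and the biases to $2B/n-2B/n=0$. ∎

The bias can only affect a small fraction of the coordinates. Most of them remain normal, without correction, in much higher dimension.

**Corollary 6.** *Under Assumptions 1–3, let $p\le n^{1-\delta}$, and let the variances $\sigma_j^2$ of the coordinates of $\gamma(Z)$ be bounded away from zero. The Kolmogorov distance between $\sqrt n(\hat\theta_j-\theta_{0,j})/\sigma_j$ and $\mathcal N(0,1)$, averaged over $j\le p$, tends to zero.*

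*Proof.* By Theorem 2, the average over $j$ of $\mathbb E\min(1,n(\hat\theta-\theta_0-\Delta_n)_j^2)$ is $\preceq ns_n^2/p+1/n$. This is $\preceq p/n+(np)^{-1/3}$. Conclude with the Markov and Berry–Esseen inequalities. ∎

## 5 An Explicit Model

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $m(t)=(1+e^{-t})^{-1}$. Let $X$ be standard normal. Given $X$, let the label $Y$ and the first coordinate $W^{(1)}$ of $W$ be independent Bernoulli variables with means $m(X)$ and $\Phi(X)$. Let $W^{(2)},\dots,W^{(p)}$ be standard normal and independent of everything else. This is a logistic regression with $\theta_0=0$. We take $g(y,\tilde y)=y-\tilde y$, so that $\hat\theta$ is both the AUC maximizer and Han's estimator.

**Proposition 7.** *This model satisfies Assumptions 1–3 with $K$ independent of $p$. There are constants $\beta,\sigma>0$ such that $B_1=-\beta p+O(1)$ and $\sigma_1=\sigma$. Consequently, if $p/\sqrt n\to c\in[0,\infty)$, then*
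$$
\sqrt n\,\hat\theta_1\Rightarrow\mathcal N(-\beta c,\sigma^2).
$$

The proof is in Appendix B.4. The condition $p=o(\sqrt n)$ in Corollary 4 therefore cannot be weakened, even in a correctly specified model. By Theorem 3, the same example shows that the term $p/n$ in Theorem 2 is attained for $\sqrt n\ll p\le n^{4/7}$.

## 6 Conclusion

Maximizers of pairwise rank criteria obey the same dimension threshold as smooth likelihood estimators. All their contrasts are asymptotically normal around the true value when $p=o(\sqrt n)$, and a bias can appear as soon as $p$ is of order $\sqrt n$. The bias is that of the Hájek projection, and the jumps of the criterion do not contribute to it. We do not claim that the exponent $4/7$ in Theorem 3 is optimal, and we have not proved a lower bound matching the second term in Theorem 2.

## Appendix A. Definitions and Preliminary Results

### A.1 Conventions

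We replace $X$ by $T=X+\theta_0\cdot W$ and $\theta$ by $\theta-\theta_0$. The assumptions are preserved, $\theta_0=0$, and we write $z=(t,w,y)$. The number $\bar p$ is any element of $[p,n^{1-\delta}]$, and
$$
R=\sqrt{\bar p/n},\qquad s=\bar p/n+(\bar p/n^2)^{1/3}.
$$
Thus $n^{-2/3}\le s\le2R$ and $R^2\le s$. Splitting an expectation over a good event and its complement shows that
$$
X\prec y,\quad y\ge n^{-C},\quad\|X\|_4\le n^C\quad\Longrightarrow\quad\|X\|_2\preceq y.\tag{A.1}
$$

Let $F$ be the conditional distribution function of $T$, and let $f$ now denote its density. Then
$$
\tau_\theta(z)=\mathbb E\Big[g(y,Y)\big(2F(t+\theta\cdot(w-W)\mid W,Y)-1\big)\Big].\tag{A.2}
$$
We may differentiate under the expectation. For $j+l\le4$ and vectors $v_1,\dots,v_l$ of norm at most one, this gives
$$
\big|\partial_t^j\nabla^l\tau_\theta(z)[v_1,\dots,v_l]\big|\le C\prod_{i\le l}(1+|v_i\cdot w|).\tag{A.3}
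$$
In particular the first four derivatives of $M$ are bounded in operator norm.

### A.2 $U$-statistics and Standard Inequalities

Let $\zeta,\zeta_1,\dots,\zeta_n$ be i.i.d., and let $k$ be a kernel, not necessarily symmetric. Put
$$
\bar k(x,\tilde x)=k(x,\tilde x)-\mathbb Ek(x,\zeta),\qquad \pi k(x,\tilde x)=\bar k(x,\tilde x)-\mathbb E\bar k(\zeta,\tilde x).
$$
The average of $k(\zeta_i,\zeta_j)$ over $i\ne j$ equals
$$
\mathbb Ek(\zeta_1,\zeta_2)+(P_n-P)\big[\mathbb Ek(\cdot,\zeta)+\mathbb Ek(\zeta,\cdot)\big]
$$
plus the average of $\pi k(\zeta_i,\zeta_j)$. We call this last average the *degenerate part*.

We use the following results. In them $q\ge2$, $(\tilde\zeta_j)$ is an independent copy of the sample, and $\varrho,\tilde\varrho$ are independent vectors of Rademacher signs.

1. *Decoupling* [7, Theorem 3.1.1]. For kernels $h_{ij}$ with values in a Euclidean space, the $L^q$ norm of $\sum_{i\ne j}h_{ij}(\zeta_i,\zeta_j)$ is at most a universal constant times that of $\sum_{i\ne j}h_{ij}(\zeta_i,\tilde\zeta_j)$.
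2. *Symmetrization* [7]. For independent random vectors $V_i$, the $L^q$ norm of $\sum(V_i-\mathbb EV_i)$ is at most twice that of $\sum\varrho_iV_i$.
3. *Hanson–Wright inequalities* [19]. For a deterministic matrix $A$,
$$
\|\varrho^\top A\tilde\varrho\|_q\le C(\sqrt q\|A\|_F+q\|A\|_{\rm op}),\qquad \big\|\,\|A\tilde\varrho\|\,\big\|_q\le C(\|A\|_F+\sqrt q\|A\|_{\rm op}).
$$
4. *Efron–Stein inequality* [2, Theorem 3.1]. For a function $G$ of independent variables, $\operatorname{Var}G\le\sum_i\mathbb E(G-G^{(i)})_+^2$, where $G^{(i)}$ is obtained by resampling the $i$th variable.

### A.3 Concentration for Band Kernels

**Lemma 8.** *Suppose that $S(\zeta)$ and $\tilde S(\zeta)$ have densities bounded by $K$, that $\omega\ge0$ satisfies $\mathbb E\exp(\omega(\zeta)^2/K^2)\le2$, and that for some $r>0$*
$$
|k(x,\tilde x)|\le\mathbb I\big\{|S(x)-\tilde S(\tilde x)|\le r(\omega(x)+\omega(\tilde x))\big\}.
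$$
*For $q\ge2$, put $N=nr+q$. Then*
$$
\Big\|\sum_{i\ne j}\pi k(\zeta_i,\zeta_j)\Big\|_q\preceq\sqrt{qnN}+qN,\qquad
\Big\|\Big(\sum_i\Big(\sum_{j\ne i}\bar k(\zeta_i,\zeta_j)\Big)^2\Big)^{1/2}\Big\|_q\preceq\sqrt{nN}+\sqrt q\,N .
$$

*Proof.* Let $A_{ij}=k(\zeta_i,\tilde\zeta_j)\mathbb I\{i\ne j\}$. Decouple, then symmetrize in both samples for the first sum and in the second sample for the other. It remains to bound the $L^q$ norms of $\varrho^\top A\tilde\varrho$ and $\|A\tilde\varrho\|$.

Put $x=3q\log n$, $L=K\sqrt{2\log n}$, $\omega_i=\omega(\zeta_i)$ and $\tilde\omega_j=\omega(\tilde\zeta_j)$. Consider the event on which:

- (a) every interval $[lr,(l+1)r)$, $l\in\mathbb Z$, contains at most $C(nr+x)$ of the points $S(\zeta_i)$ and $\tilde S(\tilde\zeta_j)$;
- (b) $\sum_i\omega_i^2\,\mathbb I\{\omega_i>L\}\le2K^2x$, and likewise for the $\tilde\omega_j$.

An interval of probability $\pi_l\le Kr$ receives at least $\nu$ points of one sample with probability at most $(en\pi_l/\nu)^\nu$. For $\nu\ge e^2Knr+x+1$ this is at most $n\pi_le^{1-x}$, and we may sum over $l$. For (b), use Markov's inequality and $\mathbb E\exp(\omega^2\mathbb I\{\omega>L\}/2K^2)\le1+2/n$. The event thus fails with probability at most $Cne^{-x}$. Both quantities of interest are at most $n^2$, so the complement contributes $O(1)$ to their $L^q$ norms.

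On the event, split $A=A^0+A^1+A^2$. The matrix $A^0$ keeps the entries with $\max(\omega_i,\tilde\omega_j)\le L$. Of the others, $A^1$ keeps those with $\omega_i\ge\tilde\omega_j$, and $A^2$ the rest.

By (a), each row and column of $A^0$ has $\preceq N$ nonzero entries. Hence $\|A^0\|_{\rm op}\preceq N$ by Schur's test, and $\|A^0\|_F^2\preceq nN$. The Hanson–Wright inequalities give the stated bounds for $A^0$.

Row $i$ of $A^1$ vanishes unless $\omega_i>L$, and then has $\preceq\omega_iN$ nonzero entries. By (b), $|\varrho^\top A^1\tilde\varrho|\preceq qN$ and $\|A^1\tilde\varrho\|^2\preceq qN^2$.

In the same way $A^2$ has $\preceq qN$ nonzero entries, and they lie in $\preceq q$ columns. Therefore $|\varrho^\top A^2\tilde\varrho|\preceq qN$ and $\|A^2\tilde\varrho\|^2\preceq q\cdot qN\le qN^2$. ∎

### A.4 Smooth Empirical Processes

From now on each $\zeta_i$ contains $Z_i$, possibly together with auxiliary variables.

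**Lemma 9.** *Let $\rho(\zeta)\ge0$ satisfy $\|\rho\|_q\le Cq^2$ for all $q\ge1$. Let $\phi_u$ be indexed by $u=(\theta,v,v')$ in a product of three unit balls of $\mathbb R^p$. Suppose that $|\phi_u|\le\rho\,(1+|v\cdot w|)(1+|v'\cdot w|)$, and that $\phi_u$ is Lipschitz in $u$ with constant $C\rho\,(1+\|w\|)^3$. Then $\sup_u|(P_n-P)\phi_u|\prec R$.*

*Proof.* The event $\rho>(\log n)^4$ has probability at most $Ce^{-(\log n)^2/C}$. We may therefore multiply $\phi_u$ by the indicator of its complement, at the cost of a change $O(1/n)$ in the mean. The resulting variables have sub-exponential norm $\preceq1$.

Apply Bernstein's inequality and a union bound on an $n^{-5}$-net, whose log-cardinality is at most $Cp\log n$. This gives the bound $\prec R+R^2$ on the net. The Lipschitz condition extends it to all $u$ on the event $\max_i\|W_i\|\le n$. ∎

Let $b$ be deterministic with $\|b\|\le K$. By (A.3), uniformly over $\theta,v,v'$ in the unit ball,
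$$
(P_n-P)\nabla\tau_\theta[v]\prec R,\quad(P_n-P)\nabla^2\tau_\theta[v,v']\prec R,\quad(P_n-P)\nabla^3\tau_\theta[b,v,v']\prec R,\tag{A.4}
$$
and $P_n(v\cdot W)^2\prec1$. In particular $\|\Delta_n\|\prec R$.

## Appendix B. Technical Proofs

### B.1 Proof of Proposition 1

We prove a stronger statement. Suppose that $\zeta_i$ also contains a variable $Z_i^\circ$ with the law of $Z$ and the same $W$-component as $Z_i$. The choice $Z_i^\circ=Z_i$ is allowed. Let $\psi(\zeta)$ be a fixed weight with $|\psi|\le1$, and let $U_n^\psi(\theta)$ be the degenerate part for the kernel $\psi(\zeta)k_\theta(z^\circ,\tilde z)$. Let $F(\theta)\in\mathbb R^n$ have coordinates
$$
F_i(\theta)=\frac1{n(n-1)}\sum_{j\ne i}\big[k_\theta(Z_i^\circ,Z_j)-\tau_\theta(Z_i^\circ)\big].
$$

**Lemma 10.** *Uniformly over $\theta,\theta'$ in the unit ball, with $r=\|\theta-\theta'\|+s$,*
$$
U_n^\psi(\theta)-U_n^\psi(\theta')\prec sr,\qquad\|F(\theta)-F(\theta')\|\prec sr/\sqrt{\bar p}.
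$$

Proposition 1 is the case $\psi=1$, $Z^\circ=Z$, $\bar p=p$.

*Proof.* Fix an $n^{-6}$-net of the unit ball with at most $(3n^6)^p$ points, and write $S_\theta(z)=t+\theta\cdot w$. The density of $S_\theta(Z)$ is bounded by $K$.

For distinct $\theta,\theta'$ in the net, let $v=(\theta-\theta')/\|\theta-\theta'\|$. The difference $k_\theta-k_{\theta'}$ is bounded by $2$ and vanishes unless
$$
|S_{\theta'}(z^\circ)-S_{\theta'}(\tilde z)|\le r(|v\cdot w|+|v\cdot\tilde w|).
$$
Apply Lemma 8 with $q$ a large multiple of $\bar p\log n$. Since $r\ge\bar p/n$, we have $N\preceq nr$. Markov's inequality and a union bound over pairs give
$$
U_n^\psi(\theta)-U_n^\psi(\theta')\prec\frac{\sqrt{\bar pr}+\bar pr}{n},\qquad\|F(\theta)-F(\theta')\|\prec\frac{\sqrt r+\sqrt{\bar p}\,r}{n}.
$$
Now $\sqrt{\bar p}/n\le s^{3/2}$, $\bar p/n\le s$ and $r\ge s$. This proves the claim on the net.

For general $\theta$, let $\theta^*$ be a nearest net point, and work on the event $\max_i\|W_i\|\le n$. At the sample points, $|k_\theta-k_{\theta^*}|\le2\kappa$, where
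$$
\kappa(\zeta,\tilde\zeta)=\mathbb I\{|S_{\theta^*}(z^\circ)-S_{\theta^*}(\tilde z)|\le2n^{-5}\}.
$$
The kernel $\kappa$ satisfies the hypothesis of Lemma 8 with $r=s$ and $\omega=1$. Its conditional means given either argument are at most $4Kn^{-5}$. Thus, uniformly over the net,
$$
n^{-2}\sum_{i\ne j}\kappa(\zeta_i,\zeta_j)\prec s^2,\qquad n^{-2}\Big(\sum_i\Big(\sum_{j\ne i}\kappa(\zeta_i,\zeta_j)\Big)^2\Big)^{1/2}\prec s^2/\sqrt{\bar p}.
$$
Finally, the conditional density of $T$ is bounded. The mean of $|k_\theta-k_{\theta^*}|$ over one argument, with the other fixed at a sample point, is therefore at most $Cn^{-5}$, and so is its overall mean. Replacing $\theta$ by $\theta^*$ thus changes $U_n^\psi$ by $\prec s^2$ and $F$ by $\prec s^2/\sqrt{\bar p}$. ∎

### B.2 Proof of Theorem 2

We include a small tilt, which is needed later. Let $h(x)=\max(-1,\min(1,x))$. For a unit vector $a$ and $\lambda\in[0,s]$, define
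$$
\Lambda(\lambda)=\sup_{\theta\in\mathbb R^p}\{M_n(\theta)+\lambda h(a\cdot\theta)\}.
$$
Let $\theta_\lambda$ be a function of $Z_1,\dots,Z_n$ that attains this supremum up to $n^{-2}$. For $\lambda=0$ we take $\hat\theta$. We show that
$$
\|\theta_\lambda-\Delta_n\|\prec s.\tag{B.1}
$$
Theorem 2 is the case $\lambda=0$, $\bar p=p$.

Half-spaces of $\mathbb R^{p+1}$ have VC dimension $p+2$. Hoeffding's averaging over disjoint pairs (see [6]), the VC inequality and the bounded differences inequality give $\sup_{\mathbb R^p}|M_n-M|\prec R$. By Assumption 3, $\min(1,\|\theta_\lambda\|^2)\prec R$, so we may assume that $\theta_\lambda$ lies in the unit ball.

Compare the tilted criterion at $\theta_\lambda$ and at $0$. Assumption 3, (A.4) and Lemma 10 give
$$
\|\theta_\lambda\|^2\prec(R+s)\|\theta_\lambda\|+s^2,
$$
whence $\|\theta_\lambda\|\prec R$.

On the segment from $\Delta_n$ to $\theta_\lambda$, (A.3) and (A.4) give $\|\nabla L_n(\theta)-H(\Delta_n-\theta)\|\prec R^2$. Put $d=\|\theta_\lambda-\Delta_n\|$. Integrating along the segment shows that $L_n(\theta_\lambda)-L_n(\Delta_n)\le-d^2/K$, up to an error $\prec R^2d$.

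On the other hand, $M_n(\theta_\lambda)-M_n(\Delta_n)\ge-\lambda d-n^{-2}$. By Lemma 10, $d^2\prec sd+s^2$, which proves (B.1). ∎

### B.3 Proof of Theorem 3

Take $\bar p=\max(p,\sqrt n)$. Then $n^{-1/4}\le R\le n^{-3/14}$ and $s\le2R^2$. Put
$$
b=H^{-1}a,\qquad\varepsilon=R^{5/4}n^{1/8},\qquad\lambda=R^{7/4}n^{-1/8}.
$$
Then $R\le\varepsilon\le1$, $\lambda\le s$, $\sqrt n\lambda=(\bar p^{\,7}/n^4)^{1/8}$, and
$$
\frac{R^3}\varepsilon=\lambda,\qquad\frac{\varepsilon^2R}{\sqrt n}=\lambda^2,\qquad\max\Big(\varepsilon R^2,\ \frac\varepsilon{\sqrt n},\ \frac1{n\varepsilon}\Big)\le\lambda.\tag{B.2}
$$

**Step 1: a noisy copy of the scores.** Let $V_i=T_i+\varepsilon G_i$, where the $G_i$ are independent standard normal variables, independent of the data. Let $\mathcal C$ be generated by all the $(V_i,W_i,Y_i)$. Given $\mathcal C$, the $T_i$ are independent, with densities
$$
\nu_i(t)\propto f(t\mid W_i,Y_i)\exp\big(-(V_i-t)^2/2\varepsilon^2\big).
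$$
Let $T_i'$ be conditionally independent copies, and put $Z_i'=(T_i',W_i,Y_i)$. The variables $\zeta_i=(Z_i,Z_i',V_i)$ are i.i.d., and their law is invariant under exchanging $T_i$ and $T_i'$. In particular $G_i'=(V_i-T_i')/\varepsilon$ is standard normal. A superscript $(i)$ will mean that $T_i$ is replaced by $T_i'$.

Define
$$
\xi_i=-(b\cdot W_i)\frac{\partial_t\nu_i}{\nu_i}(T_i)=-(b\cdot W_i)\Big(\frac{G_i}\varepsilon+\ell_i\Big),\qquad\chi_i=(\xi_i-\xi_i^{(i)})_+ .
$$
By Assumptions 1 and 2, both $\varepsilon\chi_i$ and $\chi_i|T_i-T_i'|$ have $L^q$ norms at most $Cq^2$.

Let $\Gamma$ be a bounded function of $Z_1,\dots,Z_n$. Since $\mathbb E[\xi_i\mid\mathcal C]=0$, exchangeability gives
$$
\mathbb E[\xi_i\Gamma\mid\mathcal C]=\tfrac12\mathbb E[(\xi_i-\xi_i^{(i)})(\Gamma-\Gamma^{(i)})\mid\mathcal C]=\mathbb E[\chi_i(\Gamma-\Gamma^{(i)})\mid\mathcal C].\tag{B.3}
$$

We also need a $\mathcal C$-measurable approximation of $\Delta_n$, namely $\bar\Delta_n=(P_n-P)\gamma(V,W,Y)$. By (A.3), Lemma 9 applies to $\varepsilon^{-1}v\cdot[\nabla\tau_0(T,W,Y)-\nabla\tau_0(V,W,Y)]$ with $\rho=C|G|$. Together with a variance computation, this gives
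$$
\|\Delta_n-\bar\Delta_n\|\prec\varepsilon R,\qquad\|a\cdot(\Delta_n-\bar\Delta_n)\|_2\le C\varepsilon/\sqrt n.\tag{B.4}
$$
By (B.1), both $\hat\theta$ and $\theta_\lambda$ are within $\prec\varepsilon R$ of $\bar\Delta_n$.

**Step 2: a first-order condition.** Replacing every $T_i$ by $T_i+u\,b\cdot W_i$ turns $M_n(\theta)$ into $M_n(\theta+ub)$. It therefore changes $\Lambda(\lambda)$ by at most $\lambda|u|\,\|b\|$.

Each $\nu_i$ has an integrable derivative, so its translates are differentiable in $L^1$. The conditional mean of the shifted $\Lambda(\lambda)$ therefore has derivative $\sum_i\mathbb E[\xi_i\Lambda(\lambda)\mid\mathcal C]$ at $u=0$. This sum is thus at least $-\lambda\|b\|$.

Put $D_i=M_n-M_n^{(i)}$. Using $\theta_\lambda$ as a candidate in the resampled problem gives
$$
\Lambda(\lambda)-\Lambda^{(i)}(\lambda)\le D_i(\theta_\lambda)+n^{-2}.\tag{B.5}
$$
Define $\mathcal S(\theta)=\sum_i\chi_iD_i(\theta)$. Since $\chi_i\ge0$, (B.3) and (B.5) yield
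$$
\mathbb E[\mathcal S(\theta_\lambda)\mid\mathcal C]\ge-\lambda\|b\|-n^{-2}\sum_i\mathbb E[\chi_i\mid\mathcal C].\tag{B.6}
$$
By (B.2), the right-hand side has $L^1$ norm at most $C\lambda$.

**Step 3: the Hájek projection of $\mathcal S$.** The process $\mathcal S$ is the $U$-process with kernel
$$
J_\theta(\zeta,\tilde\zeta)=2\chi\,[k_\theta(z,\tilde z)-k_\theta(z',\tilde z)].
$$
Averaging over $\tilde\zeta$ gives $2\chi[\tau_\theta(z)-\tau_\theta(z')]$. We write this as $2(b\cdot w)\partial_t\tau_\theta(z)+\eta_\theta(\zeta)$, which defines $\eta_\theta$. By (B.3) and integration by parts against $\nu_i$,
$$
\mathbb E[\eta_\theta(\zeta_i)\mid\mathcal C]=0\quad\text{for every }\theta.\tag{B.7}
$$

Next average over $\zeta$. Use (B.3), the independence of $G$ from $Z$, and $\int\operatorname{sgn}(t-c)f'(t)\,dt=-2f(c)$. This gives
$$
\begin{aligned}
\mathbb EJ_\theta(\zeta,\tilde\zeta)&=-2\,\mathbb E[(b\cdot W)\,\ell\,k_\theta(Z,\tilde z)]\\
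&=-4\,\mathbb E\big[(b\cdot W)\,g(\tilde y,Y)\,f(\tilde t+\theta\cdot(\tilde w-W)\mid W,Y)\big]\\
&=2b\cdot\nabla\tau_\theta(\tilde z)-2(b\cdot\tilde w)\partial_t\tau_\theta(\tilde z),
\end{aligned}
$$
where the last line follows from (A.2).

The two projections add up to $2b\cdot\nabla\tau_\theta+\eta_\theta$. Taking expectations shows that the mean of $J_\theta$ is $b\cdot\nabla M(\theta)$. Writing $U_n^J$ for the degenerate part, we obtain
$$
\mathcal S(\theta)=b\cdot\nabla L_n(\theta)+P_n\eta_\theta+U_n^J(\theta).\tag{B.8}
$$
We evaluate these three terms at $\theta_\lambda$, starting from the last.

*The degenerate part.* Truncate $\chi$ at $(\log n)^4/\varepsilon$. Outside an event of superpolynomially small probability, this changes $U_n^J$ by a superpolynomially small amount, uniformly in $\theta$. Apply Lemma 10 with $\psi$ proportional to the truncated weight, once with $Z^\circ=Z$ and once with $Z^\circ=Z'$. This gives
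$$
U_n^J(\theta_\lambda)-U_n^J(0)\prec sR/\varepsilon\le2\lambda.
$$
Moreover $\|U_n^J(0)\|_2\le C\|\chi\|_2/n\le C\lambda$.

*The centered term.* By (A.3), Lemma 9 applies to $\nabla\eta_\theta[v]$ with $\rho=C(\chi|T-T'|+|b\cdot W|)$. This function has mean zero by (B.7). Hence
$$
P_n\eta_{\theta_\lambda}-P_n\eta_{\bar\Delta_n}\prec R\cdot\varepsilon R\le\lambda.
$$
Also $\mathbb E[P_n\eta_{\bar\Delta_n}\mid\mathcal C]=0$, by (B.7) and the $\mathcal C$-measurability of $\bar\Delta_n$.

*The smooth term.* Expand $b\cdot\nabla L_n$ to second order at $0$. Use (A.4), the bound on the fourth derivative of $M$, and $\|\theta_\lambda-\Delta_n\|\prec R^2$. This gives
$$
b\cdot\nabla L_n(\theta_\lambda)-\big(a\cdot\Delta_n-a\cdot\theta_\lambda+Q_n\big)\prec R^3\le\lambda,
$$
where
$$
Q_n=2(P_n-P)\nabla^2\tau_0[b,\Delta_n]+\tfrac12\nabla^3M(0)[b,\Delta_n,\Delta_n]=\frac1{n^2}\sum_{i,j}u_i\cdot\gamma(Z_j)
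$$
and $u_i=2(\nabla^2\tau_0(Z_i)-P\nabla^2\tau_0)b+\frac12\nabla^3M(0)[b,\gamma(Z_i),\cdot]$.

The vectors $u_i$ and $\gamma(Z_i)$ are centered. By (A.3), the fourth moments of their norms are at most $Cp^2$, and the covariance of $\gamma(Z)$ has bounded operator norm. Thus $\mathbb E\,u_1\cdot\gamma(Z_1)=a\cdot B$ is at most $Cp$ in absolute value, which proves $\|B\|\le Cp$. Separating diagonal and off-diagonal terms,
$$
\mathbb EQ_n=\frac{a\cdot B}n,\qquad\operatorname{Var}Q_n\le C\Big(\frac{p^2}{n^3}+\frac p{n^2}\Big)\le C\lambda^2 .
$$

*Combining the terms.* With overwhelming probability $h(a\cdot\theta_\lambda)=a\cdot\theta_\lambda$. The estimates above therefore give
$$
\mathcal S(\theta_\lambda)+h(a\cdot\theta_\lambda)-a\cdot\Delta_n-Q_n-P_n\eta_{\bar\Delta_n}-U_n^J(0)\prec\lambda.
$$
The left-hand side has a polynomially bounded fourth moment, because $|\mathcal S|\le CP_n\chi$ and $|\eta_\theta|\le C(\chi+|b\cdot w|)$ for all $\theta$. By (A.1), its $L^1$ norm is $\preceq\lambda$. Take conditional expectations and use (B.4) and (B.6). We obtain
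$$
\mathbb E\Big(\mathbb E[h(a\cdot\theta_\lambda)\mid\mathcal C]-a\cdot\bar\Delta_n-a\cdot B/n\Big)_+\preceq\lambda.\tag{B.9}
$$

**Step 4: conditional concentration of the maximum.** Put $\Psi(\lambda)=\Lambda(\lambda)-M_n(\bar\Delta_n)$. Resampling $T_i$ does not change $\bar\Delta_n$, so (B.5) gives
$$
\Psi(\lambda)-\Psi^{(i)}(\lambda)\le D_i(\theta_\lambda)-D_i(\bar\Delta_n)+n^{-2}.
$$
Let $F$ and $F'$ be the vectors of Lemma 10 for $Z^\circ=Z$ and $Z^\circ=Z'$. Then
$$
D_i(\theta)=\frac2n[\tau_\theta(Z_i)-\tau_\theta(Z_i')]+2[F_i(\theta)-F_i'(\theta)].
$$
By (A.3), the first term changes between $\theta$ and $\theta'$ by at most
$$
Cn^{-1}|T_i-T_i'|\big(|(\theta-\theta')\cdot W_i|+\|\theta-\theta'\|\big).
$$
We have $\max_i|T_i-T_i'|\prec\varepsilon$, $\sup_{\|v\|\le1}P_n(v\cdot W)^2\prec1$, and $\|\theta_\lambda-\bar\Delta_n\|+s\prec\varepsilon R$. Also $s/\sqrt{\bar p}\le2R/\sqrt n\le2\varepsilon/\sqrt n$. With Lemma 10 and (B.2), these bounds yield
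$$
\Big(\sum_i\big(D_i(\theta_\lambda)-D_i(\bar\Delta_n)\big)^2\Big)^{1/2}\prec\frac\varepsilon{\sqrt n}\cdot\varepsilon R=\lambda^2 .
$$
The left-hand side is bounded, so (A.1) applies. Since $n^{-3/2}\le\lambda^2$, the Efron–Stein inequality, applied given $\mathcal C$, shows that
$$
\|\Psi(\lambda)-\mathbb E[\Psi(\lambda)\mid\mathcal C]\|_2\preceq\lambda^2.
$$
The same argument with $\hat\theta$ in place of $\theta_\lambda$ gives the same bound for $\Psi(0)$. Subtracting,
$$
\big\|\Lambda(\lambda)-\Lambda(0)-\mathbb E[\Lambda(\lambda)-\Lambda(0)\mid\mathcal C]\big\|_2\preceq\lambda^2.\tag{B.10}
$$

**Step 5: conclusion.** The definitions of $\hat\theta$ and $\theta_\lambda$ give
$$
\lambda h(a\cdot\hat\theta)\le\Lambda(\lambda)-\Lambda(0)\le\lambda h(a\cdot\theta_\lambda)+n^{-2}.
$$
Use the first inequality as it stands, and the second after conditioning on $\mathcal C$. By (B.10),
$$
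\mathbb E\big(h(a\cdot\hat\theta)-\mathbb E[h(a\cdot\theta_\lambda)\mid\mathcal C]\big)_+\preceq\lambda.
$$
Together with (B.9) and (B.4), this gives
$$
\mathbb E\big(h(a\cdot\hat\theta)-a\cdot\Delta_n-a\cdot B/n\big)_+\preceq\lambda.
$$
Since $h$ is odd, the same bound for $-a$ controls the negative part. Finally, $h(a\cdot\hat\theta)=a\cdot\hat\theta$ outside an event of probability at most $C/n$. Multiplying by $\sqrt n$ completes the proof. ∎

### B.4 Proof of Proposition 7

**The assumptions.** Assumption 1 is clear. The conditional density of $X$ is one of four fixed densities proportional to $\varphi(t)\Phi(\pm t)m(\pm t)$. They have bounded derivatives and $|\ell|\le C(1+|X|)$, so Assumption 2 holds.

For Assumption 3, apply Remark 1 on $[-1,1]$. Given two values of $X$ in this interval, the following two events occur together with probability bounded below: the binary coordinate contributes $|v_1|$ to $v\cdot(W_2-W_1)$, and the Gaussian coordinates contribute at least $(1-v_1^2)^{1/2}$. The sum is then at least $1$.

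**Reduction to one parameter.** The function $M$ is even in each $\theta_j$ with $j\ge2$. Hence $H$ is diagonal, and $\partial_1\partial_j\partial_lM(0)=0$ for $j\ne l$. The entry $H_{11}$ does not depend on $p$. Since
$$
\partial_1\tau_0(z)=2\varphi(x)(y-m(x))(w^{(1)}-\Phi(x)),
$$
the standard deviation $\sigma_1$ is a positive constant.

Let $f_u$ be the density of $S_u=X+uW^{(1)}$, and let $m_u(t)=\mathbb E[Y\mid S_u=t]$. At $\theta=(u,0,\dots,0)$ and for $j\ge2$, differentiation gives
$$
\partial_j\tau_\theta(Z)=2W^{(j)}f_u(S_u)\big(Y-m_u(S_u)\big),
$$
and
$$
\Sigma(u):=\mathbb E(\partial_j\tau_\theta(Z))^2=4\int f_u^3\,m_u(1-m_u),\qquad A(u):=-\partial_j^2M(\theta)=4\int f_u^2\,m_u'.
$$
Let a dot denote the derivative in $u$ at $0$. Since $\gamma_j=2\partial_j\tau_0/A(0)$, each coordinate $j\ge2$ contributes to $H_{11}B_1$ the amount
$$
\frac{2\dot\Sigma}{A(0)}-\frac{2\dot A\,\Sigma(0)}{A(0)^2}.
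$$
The coordinate $j=1$ contributes a constant.

**Computing the derivatives.** We have
$$
f_u(t)=\varphi(t)(1-\Phi(t))+(\varphi\Phi)(t-u),\qquad (f_um_u)(t)=(\varphi m)(t)(1-\Phi(t))+(\varphi m\Phi)(t-u).
$$
Therefore $\dot f=-(\varphi\Phi)'$ and $\dot m=-\Phi m'$. Put $I_k=\int\varphi^km'$, and recall that $m'=m(1-m)$. Integration by parts gives
$$
\Sigma(0)=4I_3,\qquad\dot\Sigma=-8I_4,\qquad A(0)=4I_2,\qquad\dot A=-8I_3.
$$
It follows that $B_1=-\beta p+O(1)$, with
$$
\beta=\frac{4(I_2I_4-I_3^2)}{H_{11}I_2^2}.
$$
This is positive by the Cauchy–Schwarz inequality, since $\varphi$ is not constant. The limit law follows from Corollary 4. ∎
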